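# The susceptibility of the frog model on arbitrary finite graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the frog model with Poisson($\lambda$) particles per site on a finite connected graph with $n$ vertices. Its susceptibility $\mathcal S$ is the least lifespan for which every vertex gets visited. Benjamini, Fontes, Hermon and Machado estimated $\mathcal S$ on tori and expanders, and made several conjectures about other graphs. We show that $\mathcal S=O(d\lambda^{-2}\log^2n)$ on every graph of maximal degree $d$, and that this is optimal. On every vertex-transitive graph, $\mathbb E\mathcal S$ is comparable to the expected cover time by the same particles. For bounded degrees the two times are asymptotically equal when the walk does not look one-dimensional. In the transient case, $\mathcal S$ is with high probability exactly the time at which the last isolated vertex disappears. On the two-dimensional torus we find the leading constant for all $\log n\ll\lambda n\ll n\log n$.

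## 1 Introduction

The frog model is a system of random walks in which moving particles wake up sleeping ones. It is a standard caricature of an epidemic. Let $G=(V,E)$ be a finite connected simple graph with $n$ vertices. The vertices carry independent $\mathrm{Pois}(\lambda)$ numbers of particles, and one more particle is planted at an origin $\mathbf o$. Each particle is assigned an independent simple random walk from its site.

Fix a *lifespan* $t$. The origin is *reached*. The particles at a reached vertex are *active*, and every vertex that an active particle visits in its first $t$ steps is also reached. The *susceptibility* $\mathcal S$ is the least $t$ for which all vertices are reached.

Hermon [10] determined the order of $\mathcal S$ on regular trees. Benjamini, Fontes, Hermon and Machado [4] treated cycles, tori and regular expanders. They conjectured that $\mathcal S$ is polylogarithmic on all bounded degree graphs. They also conjectured, as in [10], that on vertex-transitive graphs it is comparable to the cover time by independent stationary walks. That cover time has since been studied in [11, 16]. Recent work on the finite-lifespan model concerns infinite graphs [1, 14] and heavy-tailed walks [2]. To our knowledge the conjectures have remained open.

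The upper bounds in [4] rest on renormalization for tori and on a spectral gap for expanders. We use neither. We compare the frog model, which is a directed percolation, with an undirected random hypergraph on the particles, whose giant component can be built on any graph.

### 1.1 Organization of the paper

The results are stated in §2. In §3 we credit the ideas we use, fix notation and give examples, and §4 collects auxiliary results. The main estimate is proved in §5. Theorem 1 is proved in §6, Theorems 2 and 3 in §7, and Theorem 4 in §8.

## 2 Main results and conjectures

Put $N=\lambda n$. We assume $3\le N\le n\log n$; larger densities are handled by monotonicity. We use three more random times.

- $\mathcal S^\circ$ is the least lifespan for which every *particle* becomes active.
- $\mathcal D$ is the least $t$ for which the first $t$ steps of all particles, active or not, cover $V$.
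- $\mathcal I$ is the least $t$ for which no vertex is isolated: each $v\ne\mathbf o$ is visited by time $t$ by a particle from another site.

Directly from the definitions,
$$\mathcal S=\max\{\mathcal S^\circ,\mathcal D\},\qquad \mathcal D\le\mathcal I\le\mathcal S .$$

### 2.1 General graphs

We allow the walks to follow any irreducible symmetric transition matrix $P$. Let $\mathcal E(f)=\langle f,(I-P)f\rangle$, with respect to counting measure. Call $f:V\to[0,1]$ *admissible* if it takes both values $0$ and $1$. Define
$$b(s)=\min_{f\text{ admissible}}\Big(s\,\mathcal E(f)+|\{0<f<1\}|\Big),\qquad \tau(\ell)=\min\{t\in\mathbb N:\lambda b(t)\ge\ell\}.$$
Roughly, $\lambda b(t)$ is the number of particles that cross the worst bottleneck by time $t$.

**Theorem 1.** *There are absolute constants $c,C>0$ such that the following hold for every such $P$ and every origin.*

*(i) $\mathbb P[\mathcal S^\circ>C\tau(\log N)]\le Ce^{-c\sqrt{\log N}}$ and $\mathbb E[(\mathcal S^\circ)^2]\le C\tau(\log N)^2$.*

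*(ii) If $N\ge C\log n$, then $\mathbb P[\mathcal S>C\tau(\log n)]\le Ce^{-c\sqrt{\log n}}$ and $\mathbb E[\mathcal S^2]\le C\tau(\log n)^2$.*

Let $H$ be the maximal expected commute time between two vertices.

**Corollary 2.1.** *Let $N\ge C\log n$ and $h=\lambda^{-1}\log n$. For simple random walk on $G$, in expectation and with probability at least $1-Ce^{-c\sqrt{\log n}}$,*
$$\mathcal S\le\begin{cases}C\,dh^2&\text{if $G$ has maximal degree } d,\\ C\min\{dh+h^2,\ hH/n\}&\text{if $G$ is $d$-regular},\\ C\,h^2&\text{if $G$ is vertex-transitive}.\end{cases}$$

This proves [4, Conjecture 2.10]. The bounds suggested there for the three cases are $d^2h^2$, $dh^2$ and $h^2$, so the first two are improved. The order $dh^2$ is optimal (Example 3.1).

Since $H/n\le2/\gamma$, where $\gamma$ is the spectral gap, the bound $hH/n$ contains the expander bound [4, Theorem 3] in this range of $N$. It also gives [4, Conjecture 2.11] on uniformly transient graphs, except for the error probability $1/n$ requested there, which is unattainable (Example 3.3).

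### 2.2 Vertex-transitive graphs

Let $\mathcal D(G,m)$ be the cover time by $m$ independent walks with uniform starting points. Put
$$\nu_t=\max_x\sum_{r<t}P^r(x,x),\qquad \sigma(\ell)=\min\{t\in\mathbb N:\lambda t/\nu_t\ge\ell\}.$$

**Theorem 2.** *Let $G$ be vertex-transitive. The following hold with absolute constants.*

*(i) $\mathbb E\mathcal S\asymp\mathbb E\mathcal D$. If $N\ge2\log n$, then also $\mathbb E\mathcal S\asymp\mathbb E\mathcal D(G,\lceil N\rceil)$.*

*(ii) If $N\ge C\log n$, then $c\,\sigma(\log N)\le\mathbb E\mathcal S\le C\sigma(\log n)$.*

*Moreover, for $N\ge \max\{n^\varepsilon,C\log n\}$ we have $\mathbb E\mathcal S\asymp_\varepsilon\sigma(\log n)$.*

The first display of [4, Conjecture 2.6] asserts that $\mathbb E\mathcal S\asymp\mathbb E\mathcal D(G,\lceil N\rceil)\asymp\sigma(\log n)$ whenever $N\ge2\log n$. Theorem 2 proves the first comparison in full, and the second for $N\ge n^\varepsilon$. The second is false without some such restriction (Example 3.3).

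The next theorem is sharp to first order. It concerns a sequence of graphs and densities, and "w.h.p." means with probability tending to one.

**Theorem 3.** *Consider vertex-transitive graphs of degree $d$, and write $\sigma=\sigma(\log N)$. Assume that $N\to\infty$, $\sigma\to\infty$, $d=O(\sigma)$, and*
$$\nu_{\lceil a\sigma\rceil}/\nu_\sigma\to1\quad\text{for every fixed }a>0.\tag{2.1}$$

*(i) For every $\varepsilon>0$, w.h.p. $\mathcal S^\circ\le(1+\varepsilon)\sigma$ and $\mathcal D\ge(1-\varepsilon)\sigma$. Hence $\mathcal S/\mathcal D\to1$ in probability.*

*(ii) If $\lambda=n^{o(1)}$, then $\mathcal S/\sigma\to1$ in $L^1$.*

*(iii) If $\nu_\sigma=O(1)$, then $\mathcal S=\mathcal I$ w.h.p.*

Condition (2.1) excludes one-dimensional behaviour at time $\sigma$. Neither it nor the degree condition can be dropped (Example 3.2). Part (iii) is an analogue of the hitting time theorem for connectivity of random graphs [6].

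### 2.3 Tori

Let $\mathbb T_k(L)$ be the $k$-dimensional torus of side $L$, so that $n=L^k$.

**Theorem 4.** *(i) On $\mathbb T_2(L)$, if $\log n\ll N\ll n\log n$, then $\mathcal S/f\to1$ in $L^1$, where*
$$f=\frac{\log n}{\pi\lambda}\,\log\frac{\log n}{\lambda}.$$

*(ii) On $\mathbb T_k(L)$ with $k\ge3$ fixed, if $1\ll N\ll n\log n$, then $\mathcal S=\mathcal I$ w.h.p.*

In [4, Theorem 2], part (i) is proved for $\lambda\ge n^{-o(1)}$, and up to a factor $16$ in the remaining range. For $k\ge3$ that theorem gives first-order asymptotics, whereas (ii) is an exact identity.

### 2.4 Conjectures

We do not settle [4, Conjecture 2.7], which predicts concentration of $\mathcal S$ on all vertex-transitive graphs. Under the hypotheses of Theorem 3 we prove it when $\lambda=n^{o(1)}$, and otherwise reduce it to concentration of $\mathcal D$. The one-dimensional and very high degree regimes remain open. We also do not address the general asymptotic formula for $\mathbb E\mathcal D(G,m)$ in [4, Conjecture 2.6].

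## 3 Propaedeutics

### 3.1 Related models and methods

The comparison in Lemma 4.5 goes back to McDiarmid [13]. Its replacement step is the local-to-global principle of Bäumler et al. [3], which Mönch and Klippel [14] extended and applied to frogs. Our hyperedges are thinned versions of Bowen's finitary random interlacements [7].

Merging clusters across cuts is a classical argument in network reliability [12]. A related argument gives the polylogarithmic bound for the social network model in [5]. Lemma 4.2 adapts the averaging method of Coulhon and Saloff-Coste [8]. Splitting the particles into three populations, as in §7.2, follows [4].

### 3.2 Notation

We write $\mathrm P_x$ for the law of the walk from $x$, and $T_S$ for its hitting time of $S$, with time $0$ included. For a matrix $M$, let $M(A,B)=\sum_{x\in A,y\in B}M(x,y)$. A *Poisson system* of density $\lambda$ is the family of walks of $\mathrm{Pois}(\lambda)$ particles per site. Put
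$$g_t=\sum_{r<t}P^r,\qquad K_t=\frac1t\sum_{r=t}^{2t-1}P^r,\qquad \operatorname{cap}_t(S)=\sum_x\mathrm P_x[T_S\le t].$$

The expected number of visits to a vertex in $t$ consecutive times is at most $\nu_t$. Hence $K_t\le\nu_t/t$ and $g_{6t}\le6\nu_t$ entrywise. Counting visits to $S$ gives
$$\operatorname{cap}_t(S)\ge \frac{t|S|}{\max_{y\in S}g_t(y,S)}.\tag{3.1}$$
On a vertex-transitive graph write $\operatorname{cap}_t=\operatorname{cap}_t(\{v\})$. There $\mathrm P_x[T_y\le t]$ is symmetric in $x,y$, and the same count gives
$$t/\nu_t\le\operatorname{cap}_t\le(t+s)/\nu_s\qquad(s,t\ge1).\tag{3.2}$$

We use the standard lower tail bound
$$\mathbb P[X\le\mathbb EX-y]\le e^{-y^2/2v}.\tag{3.3}$$
Here $X$ is either a sum of independent nonnegative variables whose second moments add up to $v$, or a sum of nonnegative terms over a Poisson process, with variance $v$.

### 3.3 Examples

**Example 3.1.** Let $d\ge3$ and $\lambda\le1$, with $d,1/\lambda\le m^{1/20}$. Join points of $\mathbb Z/m\mathbb Z$ at distance at most $(d-1)/2$. Put $j=\lfloor\log m/(10\lambda)\rfloor$ and $t=\lfloor dj^2/2\rfloor$. Attach pendant paths of length $j$ at $m^{4/5-o(1)}$ vertices whose mutual graph distances exceed $2t$.

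A walk from the tip of a path reaches the base before returning with probability $1/j$, and base vertices have degree at least $d/2$. By time reversal, the mean number of particles from the base that hit a given tip by time $t$ is at most $2\lambda t/(dj)\le\lambda j$. The path itself contributes at most $\lambda j$. So the tips are missed by the Poisson system independently, each with probability at least $m^{-1/5}$. Thus w.h.p. $\mathcal S>t\asymp d\lambda^{-2}\log^2n$.

**Example 3.2.** Take $\lambda=1$. On the cycle, the number of particles that start to the left of a given edge and cross it by time $t$ is Poisson with mean $(\operatorname{cap}_t-1)/2$. If $\operatorname{cap}_t\le(2-\varepsilon)\log n$, then w.h.p. the origin is enclosed between two edges that are not crossed outwards. On the other hand, $\mathcal D\le t$ w.h.p. once $\operatorname{cap}_t\ge(1+\varepsilon)\log n$. As $\operatorname{cap}_t\sim c\sqrt t$, w.h.p. $\mathcal S\ge(4-o(1))\mathcal D$.

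Next arrange cliques of even size $d\sim\log^2n$ in a cycle. Match half of each clique to the next clique and the other half to the previous one. This graph is vertex-transitive and satisfies (2.1), with $\mathcal D\sim\log n$. A junction is crossed in a given direction $t/2$ times on average. The same argument gives $\mathcal S\ge(2-o(1))\mathcal D$ w.h.p.

**Example 3.3.** On the cycle with $N=\log^2n$, we have $\sigma(\log n)\asymp\lambda^{-2}\log^2n$, while $\mathcal S=O(\lambda^{-2}\log^2N)$ w.h.p. by [4, Theorem 1]. The second moment bound of Theorem 1(ii) then gives $\mathbb E\mathcal S=o(\sigma(\log n))$.

On $\mathbb T_3(L)$ with $\lambda=1$, let $t=C\log n$. With probability at least $e^{-C't^{3/5}}\gg1/n$, the planted particle spends its whole life in a box of side $t^{1/5}$ that contains no other particle. On this event $\mathcal S>t$.

## 4 Auxiliary results

### 4.1 Bottlenecks

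**Lemma 4.1.** *(a) $b(k^2s)\ge k\,b(s)$ for $k\in\mathbb N$, and $b(s')\ge(s'/s)b(s)$ for $s'\le s$. In particular $\tau(k\ell)\le k^2\tau(\ell)$.*

*(b) $ns/H\le b(s)\le ns/H+n$.*

*(c) For $t\ge2$ and $A\subseteq V$,*
$$t/\nu_t\ge\tfrac1{22}\min\{b(t),n\},\qquad K_t(A,A^c)\ge\tfrac1{18}\min\{|A|,|A^c|,b(t)\}.$$

*Proof.* (a) Slice an admissible $f$ into the admissible functions $f_j=\min\{1,(kf-j)_+\}$, $0\le j<k$. Then $\sum_j\mathcal E(f_j)\le k^2\mathcal E(f)$, and the sets $\{0<f_j<1\}$ are disjoint subsets of $\{0<f<1\}$. This proves the first inequality. The second is immediate.

(b) By the commute time identity, the minimum of $\mathcal E$ over admissible functions is $n/H$.

(c) Let $Q=(I+t(I-P))^{-1}=\frac1{1+t}\sum_{r\ge0}(\frac t{1+t})^rP^r$. Minimizing quadratic forms gives
$$\frac1{Q(v,v)}=\min_{f(v)=1}\big(t\mathcal E(f)+\|f\|_2^2\big),\qquad Q(A,A^c)=\min_f\big(t\mathcal E(f)+\|f-1_A\|_2^2\big).\tag{4.1}$$
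The series gives
$$\frac{g_t(v,v)}{2et}\le Q(v,v)\le\frac{2\nu_t}t.\tag{4.2}$$

Let $\xi$ be an eigenvalue of $P$ and put $u=t(1-\xi)$. The corresponding eigenvalue of $I-Q$ is $u/(1+u)$. That of $I-K_t$ is at most $\min\{2,2u\}$. It is at least $1-e^{-u}$ if $\xi\ge0$, and at least $1-1/t$ if $\xi<0$. Hence, as quadratic forms,
$$\tfrac12(I-Q)\le I-K_t\le4(I-Q).\tag{4.3}$$

Let $f$ attain the first minimum in (4.1). If $f>1/2$ everywhere, then $1/Q(v,v)\ge n/4$. Otherwise $2f-1$, truncated to $[0,1]$, is admissible, so $b(t)\le4/Q(v,v)$. With (4.2) this proves the first bound.

Let $f$ attain the second minimum. If $f<2/3$ on $A$, or $f>1/3$ on $A^c$, then $Q(A,A^c)\ge\min\{|A|,|A^c|\}/9$. Otherwise $3f-1$, truncated to $[0,1]$, is admissible, so $b(t)\le9Q(A,A^c)$. Now use (4.3). ∎

### 4.2 Isoperimetry on vertex-transitive graphs

**Lemma 4.2.** *Let $G$ be vertex-transitive of degree $d$. For $t\ge2$ put $\kappa_t=1/\max_{x,y}K_t(x,y)$. Then for all $A\subseteq V$,*
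$$K_t(A,A^c)\ge c\min\{1,t/d\}\,\min\{|A|,|A^c|,\kappa_t\}.\tag{4.4}$$
*Moreover, $b(t)\ge c\,t/\nu_t$ for all $t\ge1$.*

*Proof.* Write $K=K_t$. First let $F\ne V$ be a class of an automorphism-invariant partition of $V$. Every vertex leaves its class in one step with the same probability $p\ge1/d$. Thus $\langle1_F,(I-P)1_F\rangle=p|F|$ and $\|(I-P)1_F\|_2^2\le2p^2|F|$.

By the Paley–Zygmund inequality, the spectral measure of $I-P$ at $1_F/\sqrt{|F|}$ gives mass at least $1/8$ to $[p/2,2]$. The stabilizer of $F$ is transitive on $F$, so (4.3) gives
$$K(x,F^c)\ge\tfrac1{48}\min\{1,t/d\}\qquad(x\in F).\tag{4.5}$$

Now let $1\le m=|A|\le n/2$. With $\phi$ a uniform automorphism, define the invariant pseudometric
$$\rho(x,y)=n\,\mathbb P[1_A(\phi x)\ne1_A(\phi y)].$$
By invariance, $\sum_yK(x,y)\rho(x,y)=2K(A,A^c)$. The numbers $m-\rho(x,y)/2=n\mathbb P[\phi x,\phi y\in A]$ are nonnegative, and their sum over $y$ is $m^2$. So the closed $\rho$-ball $B(x,m)$ has at most $2m$ points, and some $y$ has $\rho(x,y)\ge m$.

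Put $M=49\max\{1,d/t\}$ and $s=2MK(A,A^c)$, which is positive by (4.3). Markov's inequality gives $K(x,B(x,s))\ge1-1/M$. Hence every ball of radius $s$ has at least $\kappa_t/2$ points.

Join two vertices when their $\rho$-distance is at most $s$. The components form an invariant partition, and by (4.5) there is only one of them. So $\rho(x,\cdot)$ takes a value in every interval $[4js,(4j+1)s]$ with $4js\le m$.

If $s<m/4$, this gives at least $m/(8s)$ disjoint balls of radius $s$ inside $B(x,m)$. Then $\frac m{8s}\cdot\frac{\kappa_t}2\le2m$. In either case $s\ge\min\{m/4,\kappa_t/32\}$, which proves (4.4).

For the last assertion, first let $t\ge d$ and put $R=t/\nu_t\le\kappa_t$. Let $f$ attain $b(t)$ and let $A=\{f>0\}$.

- If $|A|\le R/4$ or $|A^c|\le R/4$, apply the first identity in (4.1) to $f$ or to $1-f$. With (4.2) this gives $R/2\le b(t)+R/4$.
- Otherwise (4.1), (4.3) and (4.4) give $4b(t)\ge K(A,A^c)\ge cR$.

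For $t<d$, use $b(t)\ge(t/d)b(d)$ and $\nu_d\le2$. ∎

### 4.3 Range and covering estimates

**Lemma 4.3.** *For $t,k\ge1$, a walk from any vertex visits at least $t/(8k\nu_t)$ vertices by time $t$ with probability at least $1-2^{-k}$.*

*Proof.* We may assume $t\ge k$. Put $s=\lfloor t/k\rfloor$. Among $s$ consecutive times, the expected number of ordered pairs at which the walk is at the same vertex is at most $2s\nu_t$. By Markov's inequality and Cauchy–Schwarz, the walk visits at least $s/(4\nu_t)$ vertices during these times with probability at least $1/2$. Apply this to $k$ successive intervals. ∎

**Lemma 4.4.** *Let $G$ be vertex-transitive and $\mu=\lambda\operatorname{cap}_t$. The probability that a Poisson system covers a nonempty set $F$ by time $t$ is at most*
$$\frac{2e^\mu}{|F|}\max_x\sum_{y\in F}\mathrm P_x[T_y\le t].$$
*The probability of $\{\mathcal D\le t\}$ exceeds that of the Poisson system covering $V$ by at most $\mu/N$. In particular $\mathbb P[\mathcal D\le t]\le3\mu e^\mu/N$.*

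*Proof.* Each vertex is missed with probability $e^{-\mu}$. The mean number $\mu_{xy}$ of walks that hit both $x$ and $y$ is at most $\min\{\mu,2\mu\mathrm P_x[T_y\le t]\}$. By convexity, the covariance of the events that $x$ and $y$ are missed is
$$e^{-2\mu}(e^{\mu_{xy}}-1)\le e^{-\mu}\mu_{xy}/\mu\le2e^{-\mu}\mathrm P_x[T_y\le t].$$
Chebyshev's inequality gives the first claim. By transitivity we may take $\mathbf o$ uniform. The planted particle then hits a given missed vertex with probability $\operatorname{cap}_t/n=\mu/N$. ∎

### 4.4 Two comparison principles

**Lemma 4.5.** *Let $\Pi$ be finite and let $\partial\notin\Pi$. Let $(O_i)_{i\in\Pi}$ be independent random subsets of $\Pi\cup\{\partial\}$, and draw arrows from $i$ to the elements of $O_i$. Let $\mathcal H$ be a Poisson process of subsets of $\Pi\cup\{\partial\}$, called hyperedges, whose intensity $\mu$ satisfies*
$$\mu\{e:i\in e,\ e\cap F\ne\emptyset\}\le\mathbb P[O_i\cap F\ne\emptyset]\qquad\text{for all }i\in\Pi\text{ and }F\not\ni i.\tag{4.6}$$
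*Then for every $U\subseteq\Pi$, the probability of a directed path from $U$ to $\partial$ is at least the probability that $\mathcal H$ connects $U$ to $\partial$.*

*Proof.* Explore the $\mathcal H$-cluster of $U$ one element at a time, until $\partial$ is found or the cluster is exhausted. When processing $i$, reveal the hyperedges that contain $i$ and no element processed earlier. Add an independent Poisson sample of those that contain $i$ and an earlier element. Let $O_i'$ be the union of all these hyperedges.

Given the past, $O_i'$ is distributed as the union of a Poisson process with intensity $\mu$ restricted to $\{e\ni i\}$. So connection in $\mathcal H$ is at most as likely as directed connection for independent sets $O'_i$ with these laws.

Now replace $O'_i$ by $O_i$, one $i$ at a time. Given the other sets, directed connection is either already decided, or occurs exactly when the $i$th set meets a certain $F\not\ni i$. By (4.6) and $1-e^{-x}\le x$, no replacement decreases its probability. ∎

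We also use the soft local times of Popov and Teixeira [15, Propositions 4.1 and 4.3], in the following form.

**Lemma 4.6.** *Let $Y_1,\dots,Y_m$ be walks of length $s$. Suppose that, given the earlier walks, $Y_i$ starts from the law $K_t(y_i,\cdot)$, where $y_i$ is either fixed or the endpoint of $Y_{i-1}$. Let $\xi_i$ be independent $\mathrm{Exp}(1)$ variables, independent of the walks. The $Y_i$ can be coupled with a Poisson system of density $\lambda'$ and length $s$ so that they include all its walks, except with probability at most*
$$\lambda'\sum_z\mathbb P\Big[\sum_i\xi_iK_t(y_i,z)<\lambda'\Big].$$

Indeed, their construction starts from a Poisson process of pairs (path $\gamma$, height). It produces the $Y_i$ as the points below the graph of $\gamma\mapsto\sum_i\xi_iK_t(y_i,\gamma_0)$, and the points above the graph remain Poisson. Take the points of height at most $\lambda'$.

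## 5 A giant component on any graph

In this section there is no planted particle and $\lambda>0$ is arbitrary. Write $U\to S$ if some vertex of $S$ is reached when the vertices of $U$ are reached initially.

**Proposition 5.1.** *For each $\varepsilon\in(0,1]$ there are $c_\varepsilon,C_\varepsilon>0$ with the following property. Let $P$ be symmetric, $K=K_t$, $\kappa>0$ and $\ell\ge\max\{1,\log N\}$. Assume that*

- *(A) $\lambda t/\nu_t\ge\varepsilon\ell$;*
- *(B) $K(x,y)\le1/\kappa$ for all $x,y$, and $K(A,A^c)\ge\varepsilon\min\{|A|,|A^c|,\kappa\}$ for all $A$;*
- *(C) $\lambda\kappa\ge C_\varepsilon\ell$.*

*Then, with lifespan $6t$, for all $U,S\subseteq V$,*
$$\mathbb P[U\not\to S]\le C_\varepsilon\big(e^{-c_\varepsilon\lambda|U|}+e^{-c_\varepsilon\lambda\operatorname{cap}_t(S)}+e^{-\ell}\big).$$

Condition (4.6) allows each particle a total intensity of only one, too little for ordinary edges to percolate. We therefore first use hyperedges to group a fixed fraction of the particles into large seeds. Ordinary edges between seeds are then highly supercritical.

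*Proof.* All constants may depend on $\varepsilon$. We may assume that $\ell$ is large, since otherwise the bound is trivial.

**Step 0: the initial positions.** Let $\Pi$ be the set of particles and $x_i$ the site of particle $i$. Put $g=g_{6t}$ and $\Gamma=12+12/\varepsilon$. Let $\mathcal G$ be the event that $|\Pi|\le e^{2\ell}$ and that, for all $i\in\Pi$,
$$\sum_{j\in\Pi}g(x_i,x_j)\le\Gamma\lambda t,\qquad\sum_{j\in\Pi}K(x_i,x_j)\ge\lambda/2.\tag{5.1}$$

For fixed $x$ we have $\mathbb E\exp(\sum_jg(x,x_j)/6\nu_t)\le e^{2\lambda t/\nu_t}$. So by the Mecke formula and (A), the first inequality fails for some $i$ with probability at most $Ne^{1-2\ell}$. By (3.3), the second fails for some $i$ with probability at most $Ne^{-\lambda\kappa/8}$. Hence $\mathbb P[\mathcal G^c]\le Ce^{-\ell}$.

Condition on the positions and assume $\mathcal G$. Let $O_i$ consist of the particles whose sites $i$ visits by time $6t$, together with $\partial$ if it visits $S$. We define four independent hyperedge processes, with intensities $\mu_1,\dots,\mu_4$, each satisfying (4.6) with a factor $1/4$ to spare. By Lemma 4.5, it then suffices to connect a particle in $U$ to $\partial$ in their union.

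Three of the processes consist of ordinary edges:
$$\mu_2\{i,j\}=\frac{K(x_i,x_j)}{4\Gamma\lambda},\qquad\mu_3\{i,j\}=\frac{K^3(x_i,x_j)}{4\Gamma\lambda},\qquad\mu_4\{i,\partial\}=\tfrac14\mathrm P_{x_i}[T_S\le t].$$
The required bound is clear for $\mu_4$. For the other two, note that $K,K^3\le g/t$ entrywise. Also, by (5.1) and the strong Markov property,
$$\sum_{j\in F}g(x_i,x_j)\le\Gamma\lambda t\,\mathbb P[O_i\cap F\ne\emptyset]\qquad(F\subseteq\Pi).$$

**Step 1: seeds.** Set
$$\delta_1=\frac1{2^{10}\Gamma},\qquad a=\frac{\delta_1}{128\Gamma},\qquad k=\lceil8/a\rceil,\qquad k'=\lceil2^{12}k\Gamma^2\rceil+1,\qquad q=\frac{16k}{\lambda t}.$$
By (A), $q\le1$.

Take a Poisson process of paths $(\gamma_0,\dots,\gamma_{4t-1})$ with intensity $(32qt)^{-1}\sum_x\mathrm P_x$. On each path, mark every pair $(r,j)$ with $\gamma_r=x_j$ independently with probability $q$. Keep the path if it has between $k$ and $k'$ marks and no particle is marked twice. The marked particles of a kept path form a hyperedge. This defines $\mu_1$.

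The paths on which a given pair $(r,i)$ is marked have total mass $1/(32t)$. Since $P$ is symmetric, such a path consists of two independent walks from $x_i$, one run forwards and one backwards. Summing over the $4t$ values of $r$ gives
$$\mu_1\{e:i\in e,\ e\cap F\ne\emptyset\}\le\tfrac14\mathbb P[O_i\cap F\ne\emptyset].$$

We claim that
$$\mu_1\{e:i\in e\}\ge\delta_1.\tag{5.2}$$
Condition on $(r,i)$ being marked, where $r<2t$. Let $Y$ count the pairs $(r',j)$ with $\gamma_{r'}=x_j$ and $r+t\le r'<r+2t$. By (5.1), $\mathbb EY\ge\lambda t/2$ and $\mathbb EY^2\le2\Gamma\lambda t\,\mathbb EY$. By Paley–Zygmund, $Y\ge\lambda t/4$ with probability at least $1/(16\Gamma)$. Given this, at least $k$ of these pairs are marked with probability at least $1/2$.

The expected number of marks other than $(r,i)$ is at most $2q\Gamma\lambda t=32k\Gamma$. So there are more than $k'$ marks with probability at most $1/(128\Gamma)$.

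By (5.1) and $g\le6\nu_t$, the expected number of pairs of marks on the same particle is $O(q\nu_t+q^2\Gamma\lambda t\nu_t)$. This is $O(1/\ell)$ by (A), hence at most $1/(128\Gamma)$.

So the path is kept with probability at least $1/(64\Gamma)$. Summing over $r<2t$ proves (5.2).

Let $W$ be the union of these hyperedges, and call its connected components *seeds*. Each seed has at least $k$ particles. For weights $u_i\in[0,1]$ with sum $\Sigma$, we claim that
$$\mathbb P\Big[\sum_{i\in W}u_i<\delta_1\Sigma/8\Big]\le e^{-\delta_1\Sigma/(8k')}.\tag{5.3}$$
Give the hyperedges uniform arrival times in $[0,1]$, and let $X_s$ be the weight covered by time $s$. Its jumps are at most $k'$. While $X_s\le\Sigma/2$, its drift is at least $\delta_1\Sigma/2$ by (5.2). Since $1-e^{-x}\ge x/2$ on $[0,1]$, the process $\exp(-X_s/k'+s\delta_1\Sigma/(4k'))$, stopped when $X_s>\Sigma/2$, is a supermartingale. This gives (5.3).

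Apply (5.3) with $u_j=\kappa K(x_i,x_j)$. By (5.1) and (C), except with probability $e^{-\ell}$,
$$\sum_{j\in W}K(x_i,x_j)\ge\delta_1\lambda/16\qquad\text{for all }i\in\Pi.\tag{5.4}$$
Let $\mathcal G'$ be the event that $\mathcal G$ and (5.4) hold.

**Step 2: big clusters.** Condition on the seeds and assume $\mathcal G'$. Add the $\mu_2$-edges inside $W$, and call the resulting components *clusters*. A cluster is *big* if it has more than $\delta_1\lambda\kappa/32$ particles. Let $B$ be the union of the big clusters.

If $J\subseteq W$ has at most $\delta_1\lambda\kappa/32$ particles, then by (5.4) and (B) the edges from $J$ to $W\setminus J$ have mass at least $a|J|$. We deduce that
$$\mathbb P[J\cap B=\emptyset]\le e^{-a|J|/8}\qquad\text{for every }J\subseteq W.\tag{5.5}$$

Let $\mathcal C$ be a possible value of the family of clusters meeting $J$, with no big member. Let $m\ge|J|$ be its total size. Write $p_\theta(\mathcal C)$ for its probability when the edges have intensity $\theta\mu_2$. This is the probability that each member is internally connected, multiplied by $e^{-\theta\chi}$. Here $\chi\ge am/2$ is the mass of the edges in $W$ that leave some member.

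The members contain at most $m/k$ seeds in total. So deleting each edge with probability $1/2$ preserves their internal connectivity with probability at least $2^{-m/k}$. Therefore
$$p_1(\mathcal C)\le2^{m/k}e^{-\chi/2}p_{1/2}(\mathcal C)\le e^{-am/8}p_{1/2}(\mathcal C).$$
Summing over $\mathcal C$ proves (5.5).

Write $e^{-u_i1\{i\in B\}}=e^{-u_i}+(1-e^{-u_i})1\{i\notin B\}$ and expand the product over $i\in W$. Then (5.5) gives
$$\mathbb E\,e^{-\sum_{i\in B}u_i}\le\prod_{i\in W}\big(1-(1-e^{-u_i})(1-e^{-a/8})\big)\le e^{-c\sum_{i\in W}u_i}.$$
Combine this with Markov's inequality, (5.3), and (3.3) for the initial positions. We get $\delta>0$ such that, unconditionally, for every fixed $u:V\to[0,1]$,
$$\mathbb P\Big[\mathcal G',\ \sum_{i\in B}u(x_i)<\delta\lambda\|u\|_1\Big]\le3e^{-\delta\lambda\|u\|_1}.\tag{5.6}$$

**Step 3: the big clusters merge.** Let $Z=\{z\in V:\sum_{i\in B}K(z,x_i)<\delta\lambda\}$. Taking $u=\kappa K(z,\cdot)$ in (5.6) and using Markov's inequality,
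$$\mathbb P[\mathcal G',\,|Z|>\varepsilon\kappa/8]\le\frac{24N}{\varepsilon\lambda\kappa}e^{-\delta\lambda\kappa}\le e^{-\ell}.$$
Assume from now on that $|Z|\le\varepsilon\kappa/8$.

Split $B$ into two nonempty unions of big clusters, $B_1$ and $B_2$. For $r=1,2$ put
$$f_r(z)=\lambda^{-1}\sum_{i\in B_r}K(z,x_i),\qquad A_r=\{f_r\ge\delta/2\}.$$
Then $A_1\cup A_2\supseteq V\setminus Z$. The $\mu_3$-mass between $B_1$ and $B_2$ equals $\lambda\langle f_1,Kf_2\rangle/(4\Gamma)$. We bound it in two cases.

- If $|A_2^c|\le\kappa/2$, then $Kf_2\ge\delta/4$ everywhere. So $\langle f_1,Kf_2\rangle\ge\delta|B_1|/(4\lambda)\ge\delta\delta_1\kappa/128$. The case $|A_1^c|\le\kappa/2$ is symmetric.
- Otherwise $|A_1^c|>\kappa/2$ and $|A_1|\ge|A_2^c|-|Z|\ge\kappa/4$. By (B), $K(A_1,A_2)\ge K(A_1,A_1^c)-|Z|\ge\varepsilon\kappa/8$. So $\langle f_1,Kf_2\rangle\ge\delta^2\varepsilon\kappa/32$.

Thus every such split has mass at least $c\lambda\kappa$.

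Add the $\mu_3$-edges inside $B$ at uniform times in $[0,1]$. While there are $r\ge2$ components, mergers occur at rate at least $rc\lambda\kappa/2$. Hence the expectation of $r-1$ at time $1$ is at most $|\Pi|e^{-c\lambda\kappa/2}\le e^{-\ell}$. So $B$ becomes connected except with probability $e^{-\ell}$.

**Step 4: source and target.** Apply (5.6) with $u=1_U$ and with $u(x)=\mathrm P_x[T_S\le t]$. Outside the stated error probabilities, $B$ contains a particle in $U$, and the $\mu_4$-edges from $B$ to $\partial$ have mass at least $\delta\lambda\operatorname{cap}_t(S)/4$. One of them is then present except with probability $e^{-\delta\lambda\operatorname{cap}_t(S)/4}$. ∎

## 6 General graphs – Proof of Theorem 1

Let $k$ be a large absolute constant. Suppose that $\log N\le\ell\le N/k$, and put $t=k^2\tau(\ell)$. By Lemma 4.1,
$$\kappa:=\tfrac1{22}\min\{b(t),n\}\ge\frac{k\ell}{22\lambda},\qquad \operatorname{cap}_t(\{v\})\ge t/\nu_t\ge\kappa .$$
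So Proposition 5.1 applies with density $\lambda/2$, with $\varepsilon=1/18$, and with $3\ell$ in place of $\ell$. For $k$ large it gives
$$\mathbb P[U\not\to v]\le C(e^{-c\lambda|U|}+e^{-3\ell})\qquad(U\subseteq V,\ v\in V).\tag{6.1}$$

Use lifespan $6t$, and split the non-planted particles into two independent populations of density $\lambda/2$. Let $\mathcal A$ be the event that the planted particle and the first population alone reach at least $n/2$ vertices.

By Lemma 4.3, the planted particle visits at least $c\sqrt\ell/\lambda$ vertices except with probability $2^{-\sqrt\ell}$. By (6.1), the first population then misses any given vertex with probability at most $Ce^{-c\sqrt\ell}$. Markov's inequality gives $\mathbb P[\mathcal A^c]\le Ce^{-c\sqrt\ell}$.

Now apply (6.1) to the second population, with $U$ the set already reached. This gives
$$\mathbb P[\mathcal A,\ v\text{ is not reached}]\le Ce^{-3\ell}.$$
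The event on the left does not depend on the particles starting at $v$. So the expected number of inactive particles on $\mathcal A$ is at most $CNe^{-3\ell}$. The expected number of unreached vertices on $\mathcal A$ is at most $Cne^{-3\ell}$.

Let $(X,\ell_0)$ be $(\mathcal S^\circ,\log N)$ in case (i), and $(\mathcal S,2\log n)$ in case (ii). Write $\tau_0=\tau(\ell_0)$. Taking $\ell=j\ell_0$ and using Lemma 4.1(a), we have shown that
$$\mathbb P[X>Cj^2\tau_0]\le Ce^{-c\sqrt{j\ell_0}}\qquad\text{for integers }1\le j\le N/(k\ell_0).\tag{6.2}$$
The case $j=1$ gives the probability bounds. The range of $j$ is empty only in case (i) with $N$ bounded, where the probability bound is trivial.

For the moments we need a crude estimate. Since $b(\lceil2N\rceil^2\tau_0)\ge2n$, Lemma 4.1(b) gives
$$H\le CN^2\tau_0.\tag{6.3}$$
The planted particle misses a given vertex for $\lceil2H\rceil j$ steps with probability at most $2^{-j}$. A union bound over the particles, or over the vertices, yields $\|X\|_4\le CH\ell_0\le CN^3\tau_0$. This settles bounded $N$.

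In general, sum (6.2) over its range. By Cauchy–Schwarz, the remaining tail contributes at most $CN^6e^{-c\sqrt N}\tau_0^2$ to $\mathbb EX^2$. Hence $\mathbb EX^2\le C\tau_0^2$. ∎

*Proof of Corollary 2.1.* Let $P(x,y)=1/d$ for neighbours $x,y$, and put the remaining mass on the diagonal. This symmetric chain is a delayed simple random walk, so its susceptibility dominates that of $G$.

Let $f$ be admissible and put $m=|\{0<f<1\}|$. Take a shortest path $v_0,\dots,v_j$ from $\{f=1\}$ to $\{f=0\}$. Then $j\le m+1$ and $\mathcal E(f)\ge1/(dj)$. Hence $b(s)\ge h$ for $s\ge2dh^2$.

If $G$ is regular, those of $v_2,v_5,\dots$ with index at most $j-2$ have disjoint neighbourhoods inside $\{0<f<1\}$. So $dj\le3m+3d$, and $b(s)\ge h$ for $s\ge3h(h+d)$. The bound $hH/n$ follows from Lemma 4.1(b).

If $G$ is vertex-transitive, then $b(1)\ge c$ by Lemma 4.2. So $b(k^2)\ge ck$ for all $k$. In each case apply Theorem 1(ii). ∎

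## 7 Vertex-transitive graphs – Proofs of Theorems 2 and 3

### 7.1 Proof of Theorem 2

Suppose that $t\ge1$ and $\mathbb P[\mathcal D\le t]\ge c_0$, where $c_0>0$ is an absolute constant. Lemma 4.4 gives $\lambda\operatorname{cap}_t\ge c\log N$. By (3.2) and Lemma 4.2, $\lambda b(t)\ge c'\log N$. Hence
$$\tau(\log N)\le Ct.\tag{7.1}$$

Since $\lambda\le\log n$, some site is empty with probability at least $1/2$, so $\mathbb E\mathcal D\ge1/2$. Taking $t=\lceil2\mathbb E\mathcal D\rceil$ in (7.1) and using Theorem 1(i),
$$\mathbb E\mathcal D\le\mathbb E\mathcal S\le\mathbb E\mathcal D+\mathbb E\mathcal S^\circ\le C\,\mathbb E\mathcal D.$$

Lemmas 4.1 and 4.2 give $\tau(\ell)\asymp\sigma(\ell)$ for $1\le\ell\le cN$. So (ii) follows from (7.1) and Theorem 1(ii). The last assertion of the theorem follows from Lemma 4.1(a).

It remains to compare $\mathcal D$ with $\mathcal D(G,m)$, where $m=\lceil N\rceil$ and $N\ge2\log n$. We may assume that $n$, and hence $N$, is large. By transitivity, $\mathcal D$ has the law of $\mathcal D(G,M)$ with $M=1+\mathrm{Pois}(N)$. Both $\{M\le m\}$ and $\{M\ge m\}$ have probability bounded below. The first event gives $\mathbb E\mathcal D\ge c\,\mathbb E\mathcal D(G,m)$.

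For the converse put $s=\lceil2\mathbb E\mathcal D(G,m)\rceil$. The coupon collector estimate gives $\mathbb E\mathcal D(G,m)\ge c$, so it suffices to show $\mathbb E\mathcal D\le Cs$.

The second event gives $\mathbb P[\mathcal D\le s]\ge c$, so $\tau(\log N)\le Cs$ by (7.1). By Lemma 4.1 there is $t\le Cs$ with $\lambda t/\nu_t\ge C_0\log N$, where $C_0$ is a large absolute constant.

Divide each particle's walk into rounds. A round consists of an independent uniform number of steps in $[t,2t)$, followed by $s$ steps. At the start of each round the positions $y_i$ form a Poisson configuration of density $\lambda$. By (3.3),
$$\mathbb P\Big[\sum_i\xi_iK_t(y_i,z)<\lambda/4\Big]\le e^{-c\lambda t/\nu_t}\le N^{-30}.$$

Apply Lemma 4.6 conditionally on the past. Except with probability $N^{-29}$, each round contains a Poisson system of density $\lambda/4$ and length $s$ that is independent of the past. Eight such systems together contain at least $m$ walks with probability at least $1/2$, so they cover $V$ with probability at least $1/4$. Thus
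$$\mathbb P[\mathcal D>8j(2t+s)]\le(3/4)^j+8jN^{-29}.$$
Use this for $j\le N$. For the remaining tail use Cauchy–Schwarz and $\|\mathcal D\|_2\le CH\log n\le CN^3s$, which follows from (6.3). We obtain $\mathbb E\mathcal D\le Cs$. ∎

### 7.2 Proof of Theorem 3

Write $\nu=\nu_\sigma$. The definition of $\sigma$ gives $\lambda\sigma/\nu\sim\log N$. By (2.1) and (3.2), for fixed $a>0$,
$$\lambda\operatorname{cap}_{\lceil a\sigma\rceil}\sim a\log N.\tag{7.2}$$
Lemma 4.4 now shows that $\mathcal D\ge(1-\varepsilon)\sigma$ w.h.p.

For $r\ge2j$ we have $P^r(x,y)\le P^{2j}(\mathbf o,\mathbf o)$. The right side is nonincreasing in $j$, so it is at most $(\nu_{2j+1}-\nu_j)/\lfloor j/2\rfloor$. Hence (2.1) gives, for fixed $a>0$,
$$\max_{r\ge a\sigma}\max_{x,y}P^r(x,y)=o(\nu/\sigma).\tag{7.3}$$

Fix a small $\zeta>0$ and put $t=\lfloor\sigma/12\rfloor$. Split the non-planted particles into three populations, of densities $\zeta\lambda$, $\zeta\lambda$ and $(1-2\zeta)\lambda$. By (7.3), $\lambda\kappa_t\gg\log N$. By Lemma 4.2 and $d=O(\sigma)$, Proposition 5.1 applies to each of the first two populations, with $\kappa=\kappa_t$, $\ell=5\log N$ and some fixed $\varepsilon$.

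Let $\mathcal A$ be the event that the planted particle and the first population reach at least $n/2$ vertices with lifespan $6t$. As in §6, Lemma 4.3 and Proposition 5.1 give $\mathbb P[\mathcal A]\to1$.

**Claim.** *Fix $a\in[1/2,2]$ and put $s=\lceil a\sigma\rceil$. Uniformly over $S\subseteq V$ with $1\le|S|\le2$,*
$$\mathbb P[\mathcal A,\ S\text{ is not reached with lifespan }s]\le e^{-(1-2\zeta)\lambda\operatorname{cap}_s(S)+o(\log N)}+N^{-4}.\tag{7.4}$$

*Proof.* Let $J$ be a large constant. Call $x,y$ *close* if $g_t(x,y)\ge\nu_t/J$. Each vertex is close to at most $Jt/\nu_t=O(\sigma/\nu)$ vertices.

If $S'$ consists of $J$ vertices, no two of them close, then $\operatorname{cap}_t(S')\ge Jt/(2\nu_t)$ by (3.1). So for $J$ large, Proposition 5.1 shows that the second population, started from any $n/2$ vertices, misses $S'$ with probability at most $N^{-4}$.

Consider the particles of the third population that hit $S$ by time $s$. Their starting points form a Poisson process $\Xi$ with intensity $m(x)=(1-2\zeta)\lambda\mathrm P_x[T_S\le s]$. If a point of $\Xi$ is reached, so is $S$. It therefore suffices to bound the probability that $\Xi$ has no $J$ points that are pairwise not close.

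For fixed $a'\in(0,1/2)$, counting visits to $v$ and using (7.3) gives
$$\mathrm P_x[a'\sigma<T_v\le s]\le\nu^{-1}\sum_{a'\sigma<r<s+\sigma}P^r(x,v)=o(1).$$
So for any $F$ with $|F|=O(\sigma/\nu)$, (7.2) gives $m(F)\le(2a'+o(1))\log N$. As $a'$ is arbitrary, $m(F)=o(\log N)$, uniformly in $F$.

On the event in question there are $j<J$ points of $\Xi$ such that every point of $\Xi$ is close to one of them. By the Mecke formula, this has probability at most
$$\sum_{j<J}m(V)^je^{-m(V)+o(\log N)}.$$
Since $m(V)=(1-2\zeta)\lambda\operatorname{cap}_s(S)=O(\log N)$, the claim follows. ∎

The event in (7.4) does not depend on the particles starting in $S$. Take $S=\{v\}$, $a>1$, and $\zeta$ so small that $(1-2\zeta)a>1$. By (7.2), the expected number of inactive particles on $\mathcal A$ tends to $0$. This proves (i).

If $\lambda=n^{o(1)}$, then $\log N\sim\log n$. The union bound $\mathbb P[\mathcal D>s]\le ne^{-\lambda\operatorname{cap}_s}$ then gives $\mathcal D\le(1+\varepsilon)\sigma$ w.h.p. Theorem 1(ii) supplies uniform integrability, and (ii) follows.

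For (iii), fix $a<1$ and put $s=\lceil a\sigma\rceil$. Suppose that $\mathcal I<\mathcal S$, and run the model with lifespan $\mathcal I$. Every unreached vertex is visited by a particle from another vertex, which must itself be unreached. Applying this twice, we find distinct occupied unreached vertices $u,v$ such that a particle from $u$ hits $v$ by time $\mathcal I$.

In particular $\mathcal I<\mathcal S^\circ$. By (i), outside an event of vanishing probability we then have $s\le\mathcal I\le2\sigma$. So $u$ and $v$ are unreached with lifespan $s$, and a particle from $u$ hits $v$ by time $2\sigma$.

For odd $r$, all eigenvalues of $g_r$ are at least $1/2$. Testing on $1_u-1_v$ gives $g_r(u,v)\le\nu_r-1/2$. Since $\nu=O(1)$, (3.1) yields a constant $c_1>0$, independent of $a$, with
$$\lambda\operatorname{cap}_s(\{u,v\})\ge(1+c_1-o(1))\,a\log N.$$
By (7.4), the expected number of such pairs on $\mathcal A$ is at most
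$$\lambda^2n\operatorname{cap}_{2\sigma}\cdot\big(N^{-(1-2\zeta)(1+c_1)a+o(1)}+N^{-4}\big).$$
The first factor is $O(N\log N)$. So the bound tends to $0$ when $a$ is close to $1$ and $\zeta$ is small. ∎

## 8 Tori – Proof of Theorem 4

We use the standard estimates recalled in [4, §5.4]. On $\mathbb T_2(L)$, $\nu_t\sim\pi^{-1}\log t$ for $1\ll t\ll n\log n$. On $\mathbb T_k(L)$ with $k\ge3$, $\nu_t$ tends to a finite constant for $1\ll t\ll n$.

When $1\ll N\ll n\log n$, the time $\sigma(\log N)$ lies in these ranges, so Theorem 3 applies. This proves (ii). It also reduces (i) to showing that $\mathcal D/f\to1$ in probability, since uniform integrability follows from Theorem 1(ii).

We have $1\ll f\ll n\log n$, and $\lambda\operatorname{cap}_{\lfloor af\rfloor}\sim a\log n$ for fixed $a$. A union bound gives $\mathcal D\le(1+\varepsilon)f$ w.h.p.

For the lower bound let $s=\lfloor(1-\varepsilon)f\rfloor$. By Lemma 4.4, it suffices to show that w.h.p. the Poisson system does not cover the torus by time $s$. Passing to a subsequence, assume that $\log s/\log n\to\alpha\in[0,1]$. If $\alpha=0$, then $\log N\sim\log n$ and Lemma 4.4 finishes the proof.

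So let $\alpha>0$. Put $w=\log\log s$ and $r=\min\{L,\lceil w\sqrt s\rceil\}$. Split the system into two, of densities $\lambda_1=\alpha\lambda$ and $\lambda_2=(1-\alpha)\lambda$. Then $\log r^2\sim\log s$, and
$$\lambda_1s\sim(1-\varepsilon)\tfrac4\pi\log^2r,\qquad N_1:=\lambda_1r^2\gg\log r.$$

**Step 1.** *W.h.p. a Poisson system of density $\lambda_1$ and length $s$ does not cover $\mathbb T_2(r)$.*

Fix a small $\zeta>0$ and put $t=\lfloor\zeta s\rfloor$. Run a single stationary walk on $\mathbb T_2(r)$ for $m=\lceil(1+\zeta)N_1\rceil$ rounds, defined as in §7.1. Its total length is at most $(1-\varepsilon/2)\frac4\pi r^2\log^2r$.

Dembo, Peres, Rosen and Zeitouni [9] proved that the cover time of $\mathbb T_2(r)$, divided by $r^2\log^2r$, tends to $4/\pi$ in probability. So w.h.p. this walk does not cover. It remains to show that it contains the Poisson system, for which we use Lemma 4.6.

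Let $y_i$ be the position at the start of round $i$. Since $r^2\le2w^2s$, the usual heat kernel bounds give $r^2K_t\le C_\zeta w^2$. They also show that, after $j=\lceil C_\zeta w^2\rceil$ rounds, all transition probabilities are at least $(1-\zeta/4)r^{-2}$. The random round lengths remove the parity constraint.

Thus, along each residue class of $i$ modulo $j$, the variables $\xi_ir^2K_t(y_i,z)$ dominate independent nonnegative variables with mean $1-\zeta/4$ and second moment at most $2C_\zeta w^2$. By (3.3), the error in Lemma 4.6 is at most $N_1j\exp(-c_\zeta N_1/w^4)$. This tends to $0$, because $w=O(\log N_1)$.

**Step 2.** If $r=L$, then $\alpha=1$ and we are done. Otherwise take $\lfloor L/r\rfloor^2=n^{1-\alpha+o(1)}$ disjoint squares of side $r$, and fix one of them.

Consider the walks of the first system that start in this square. Lift them to $\mathbb Z^2$ and reduce them modulo $r$. They form the system of Step 1, so w.h.p. they miss some vertex. Choose $v$ uniformly among the missed vertices. By translation invariance, w.h.p. $v$ is at distance more than $rw^{-1/4}$ from the complement of the square.

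By the Gaussian tail bound, the expected number of these walks that travel a distance $rw^{-1/4}$ is $O(w^2\log^2s\cdot e^{-cw^{3/2}})=o(1)$. The same bound holds for the expected number of walks of the first system that start outside the square and hit $v$. Hence w.h.p. the whole first system misses $v$ in $\mathbb T_2(L)$.

By Markov's inequality, w.h.p. at least half of the squares contain a vertex missed by the first system. Let $F$ consist of one such vertex from each of them. If $\alpha=1$, we are done.

If $\alpha<1$, apply Lemma 4.4 to $F$ and the second system. A walk of length $s$ visits $O(1)$ squares in expectation. So the probability that $F$ is covered is at most
$$\frac{Ce^{\lambda_2\operatorname{cap}_s}}{|F|}=n^{-\varepsilon(1-\alpha)+o(1)}\to0.\qquad∎$$
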